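\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DT}{\mathbb D}
\newcommand{\vu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\vw}{\bm w}
\newcommand{\vg}{\bm g}
\newcommand{\vn}{\bm n}
\newcommand{\vp}{\bm\varphi}
\newcommand{\vl}{\bm\ell}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gam}{Gam}

\begin{document}

\title{Stokes and Navier-Stokes equations with Navier boundary condition: the optimal reverse H\"older class for the friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
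\maketitle

\begin{abstract}
We consider the stationary Stokes equations with Navier boundary condition in a bounded $\mathcal C^{1,1}$ domain of $\R^3$. For $1<p<\infty$ and $P=\max\{p,p'\}$, we prove existence and uniqueness in $\bm W^{1,p}$ when the friction coefficient $\alpha$ satisfies a reverse H\"older inequality with exponent $\min\{P-1,2P/3\}$. The estimate does not depend on the size of $\alpha$, and the exponent is optimal for every $p\neq2$ and every domain. For $3/2<p<3$, the coefficient need not be square integrable or a Sobolev multiplier. The main tool is an $L^\infty$-estimate of the velocity which is uniform over all integrable $\alpha\ge0$. We apply these results to the no-slip limit and to the Navier-Stokes equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain whose boundary $\Gamma$ is of class $\mathcal C^{1,1}$. We are interested in the Stokes problem
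\begin{equation}\label{S}\tag{S}
\begin{cases}
-\Delta\vu+\nabla\pi=\bm f+\dv\mathbb F,\quad \dv\vu=0&\text{in }\Omega,\\
\vu\cdot\vn=0,\quad[(2\DT\vu+\mathbb F)\vn]_\tau+\alpha\vu_\tau=\bm h&\text{on }\Gamma,
\end{cases}
\end{equation}
and in the Navier-Stokes problem (NS), obtained by adding $\vu\cdot\nabla\vu$ to the left side of the first equation. Here $\DT\vu$ is the symmetric gradient, $\vn$ is the outer normal and the index $\tau$ denotes the tangential part. The boundary condition goes back to Navier. The friction coefficient $\alpha\ge0$ is the inverse of a slip length: $\alpha=0$ describes perfect slip and $\alpha=\infty$ describes adherence. On a heterogeneous wall $\alpha$ can be very small in some places and very large in others, so one would like estimates which are insensitive to its size.

Let us recall what is known. The Hilbert theory is due to Solonnikov and \v S\v cadilov \cite{SS} for $\alpha=0$ and to Beir\~ao da Veiga \cite{BdV} for constant $\alpha$. Amrouche and Rejaiba \cite{AR} developed the $L^p$-theory for $\alpha=0$. Our starting point is the paper of Acevedo, Amrouche, Conca and Ghosh \cite{AACG}. For $p\ne2$ they solve \eqref{S} in $\bm W^{1,p}$ when
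\begin{equation}\label{old}
\alpha\in L^t(\Gamma),\qquad t>\max\{2,2P/3\},\qquad P:=\max\{p,p'\},
\end{equation}
and they state an estimate whose constant is independent of $\alpha$. Less regular domains are treated by Antil, Nochetto and Sodr\'e \cite{ANS} and by Breit and Schwarzacher \cite{BS}. In \cite{BS}, where the boundary condition is written with the full gradient, $\alpha$ is a multiplier from $W^{1-1/p,p}(\Gamma)$ to $W^{-1/p,p}(\Gamma)$. For the scalar Robin problem we refer to \cite{ACGG,DL}.

Both \eqref{old} and the multiplier condition make the friction term a bounded form on $\bm W^{1,p}\times\bm W^{1,p'}$. We replace them by a reverse H\"older condition, which is invariant under $\alpha\mapsto\lambda\alpha$ and allows this form to be unbounded, and we determine the optimal exponent for every $p$. We also show that some condition on the shape of $\alpha$ is needed: for $p\neq2$, the uniform estimate stated in \cite[Theorem 2.2]{AACG} fails for variable coefficients, even Lipschitz ones with $\alpha\ge1$.

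Several ideas come from other problems. Reverse H\"older potentials, the critical radius and the Fefferman-Phong inequality are the tools of Shen \cite{Shen95}, and of Auscher and Ben Ali \cite{AB}, for Schr\"odinger operators. Those works rely on subharmonicity, which is not available for the Stokes system. Our substitute is Maz'ya's method of weighted positivity, used in \cite{Ei} for the fractional Laplacian and in \cite{LM} for the Lam\'e system with a restricted range of elastic constants. We prove such a positivity for the tangential Dirichlet-to-Neumann map of the Stokes system (Proposition \ref{pos}). We also use the compactness method of Avellaneda and Lin \cite{AL} and, as in \cite{AACG}, Shen's real variable argument \cite{Shen07,Geng}. We do not try to lower the regularity of $\Gamma$, and we do not discuss strong solutions.

\section{Main results}

We call $\Omega$ axisymmetric if some non-zero rigid motion is tangent to $\Gamma$. Our standing assumption is
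\begin{equation}\label{H}\tag{H}
0\le\alpha\in L^1(\Gamma),\qquad |\{\alpha\ge\alpha_*\}|\ge\alpha_*>0\ \text{ if $\Omega$ is axisymmetric}.
\end{equation}
Constants depend on $\alpha_*$ only in the axisymmetric case. Let $\Gamma_r(y)=\Gamma\cap B(y,r)$, and let $R_0=R_0(\Omega)$ be the radius fixed in Section \ref{sec:not}. For $q\ge1$ we write $\alpha\in RH_q$ if
\[
\Big(\fint_{\Gamma_r(y)}\alpha^q\Big)^{1/q}\le K\fint_{\Gamma_r(y)}\alpha\qquad\text{for all }y\in\Gamma,\ 0<r\le R_0,
\]
and $[\alpha]_q$ is the least such $K\ge1$. The condition is void for $q=1$, and $[\lambda\alpha]_q=[\alpha]_q$ for $\lambda>0$. Set
\[
q(p)=\min\Big\{P-1,\frac{2P}3\Big\}=
\begin{cases}P-1&\text{if }\frac32\le p\le3,\\ 2P/3&\text{otherwise.}\end{cases}
\]

Let $\bm W^{1,p}_\tau$ be the space of $\vv\in\bm W^{1,p}(\Omega)$ with $\vv\cdot\vn=0$ on $\Gamma$, and $\bm V^p$ its divergence-free subspace. The data enter through
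\[
\langle\vl,\vp\rangle=\int_\Omega\bm f\cdot\vp-\int_\Omega\mathbb F:\nabla\vp+\langle\bm h,\vp\rangle_\Gamma .
\]
We allow any $\vl\in(\bm W^{1,p'}_\tau)'$ and denote its norm by $\|\vl\|_{-1,p}$. This covers the data of \cite{AACG}: $\mathbb F\in\mathbb L^p(\Omega)$, $\bm h\in\bm W^{-1/p,p}(\Gamma)$, and $\bm f\in\bm L^{r}(\Omega)$ with $W^{1,p'}\hookrightarrow L^{r'}$. Put
\[
a_\alpha(\vu,\vp)=2\int_\Omega\DT\vu:\DT\vp+\int_\Gamma\alpha\,\vu\cdot\vp .
\]
A \emph{solution in $\bm W^{1,p}$} of \eqref{S} is a pair $(\vu,\pi)\in\bm V^p\times L^p_0(\Omega)$, with $\alpha\vu\in\bm L^1(\Gamma)$, such that
\begin{equation}\label{weak}
a_\alpha(\vu,\vp)-\int_\Omega\pi\dv\vp=\langle\vl,\vp\rangle\qquad\text{for all }\vp\in\bm W^{1,\infty}_\tau .
\end{equation}
Here $L^p_0$ is the subspace of functions with mean zero. Under \eqref{old} this is the usual notion.

\begin{theorem}[{\bf Existence and uniform estimates in $\bm W^{1,p}$}]\label{A}
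Let $p\in(1,\infty)$, $\alpha\in RH_{q(p)}$ and $\vl\in(\bm W^{1,p'}_\tau)'$. Then \eqref{S} has a unique solution in $\bm W^{1,p}$, and
\begin{equation}\label{main}
\|\vu\|_{\bm W^{1,p}(\Omega)}+\|\pi\|_{L^p(\Omega)}\le C\|\vl\|_{-1,p}.
\end{equation}
If $p\le3$, then also
\begin{equation}\label{mainb}
\int_\Gamma\alpha^{p-1}|\vu|^p\le C\|\vl\|_{-1,p}^p .
\end{equation}
The constant $C$ depends only on $\Omega$, $p$, $\alpha_*$ and an upper bound for $[\alpha]_{q(p)}$.
\end{theorem}

For example, the theorem applies to $\alpha=\lambda|x-y_0|^{-\sigma}$ with $y_0\in\Gamma$ and $-\infty<\sigma<2/q(p)$, uniformly in $\lambda\ge1$, and in $\lambda>0$ if $\Omega$ is not axisymmetric. When $3/2<p<3$ we can take $\sigma>1$. Then $\alpha\notin L^2(\Gamma)$. Nor is $\alpha$ a multiplier, since testing a multiplier with two cut-off functions gives $\int_{\Gamma_r(y_0)}\alpha\le Cr$.

\begin{theorem}[{\bf Optimality of the exponent}]\label{B}
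Let $p>2$ and $1\le q<q(p)$.\\
{\bf (i)} There are $\alpha\in RH_q$ with $\alpha\ge1$ and $\bm f\in\bm C_c^\infty(\Omega)$ such that the solution in $\bm H^1$ of \eqref{S}, with $\mathbb F=0$ and $\bm h=\bm0$, does not belong to $\bm W^{1,p}(\Omega)$.\\
{\bf (ii)} There are Lipschitz functions $\alpha_k\ge1$ with $\sup_k[\alpha_k]_q<\infty$ for which the best constant in \eqref{main} tends to infinity, both for $p$ and for $p'$.
\end{theorem}

In contrast with its gradient, the velocity itself is bounded without any condition on the shape of $\alpha$.

\begin{theorem}[{\bf Uniform estimate in $\bm L^\infty$}]\label{C}
Assume only \eqref{H}, and let $p>3$. The solution in $\bm H^1$ of \eqref{S} satisfies
\[
\|\vu\|_{\bm L^\infty(\Omega)}\le C(\Omega,p,\alpha_*)\|\vl\|_{-1,p}.
\]
\end{theorem}

Theorem \ref{C} is proved in Section \ref{sec:inf}, and Theorems \ref{A} and \ref{B} in Section \ref{sec:Lp}. Corollary \ref{Leb} recovers existence under \eqref{old}, with the endpoint when $P\ne3$. The last two sections contain the strong convergence to the no-slip solution for all $p\in(1,\infty)$ and the existence for (NS) for all $p\ge3/2$.

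\section{Notations and preliminary results}\label{sec:not}

We write $\Omega_r(x)=\Omega\cap B(x,r)$, $\delta(x)=\dist(x,\Gamma)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The half ball is $B_r^+=B_r\cap\{z_3>0\}$, and $T_r$ is its flat face, identified with a disc of $\R^2$. We extend $\vn$ to a Lipschitz field on $\overline\Omega$.

Fix $R_0\le1$ with two properties. First, in each ball $B(y,100R_0)$, $y\in\Gamma$, the boundary is a graph of slope at most $1/100$ over its tangent plane. Second, $(y,t)\mapsto y-t\vn(y)$ is bi-Lipschitz from $\Gamma\times(0,R_0)$ onto $\Omega\cap\{\delta<R_0\}$, with inverse $x\mapsto(x^*,\delta(x))$. Let $r_0=r_0(\Omega)$ be a sufficiently small multiple of $R_0$. All radii of balls centred in $\overline\Omega$ are from now on at most $r_0$.

\medskip\noindent{\bf Weights.} Let $\alpha\in RH_q$, $q>1$. The following standard facts hold with constants depending only on $\Omega,q,[\alpha]_q$.

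(W1) $\alpha$ is doubling. Indeed, by H\"older's inequality a sufficiently thin outer annulus of $\Gamma_r(y)$ carries at most half of its mass. Consequently
\[
\theta(y,t):=t\fint_{\Gamma_t(y)}\alpha
\]
satisfies $\theta(y,t)\simeq\theta(y',t')$ when $t\simeq t'$ and $|y-y'|\le Ct$.

(W2) $\alpha\ge\frac12\fint_{\Gamma_r(y)}\alpha$ on a subset of $\Gamma_r(y)$ of measure at least $cr^2$. This again follows from H\"older's inequality.

(W3) The reverse H\"older inequality holds with some exponent larger than $q$ (Gehring's lemma \cite{Geh}).

\medskip\noindent{\bf The Stokes system.} We use these classical facts \cite[Chapters III and IV]{Galdi}. The divergence has a bounded right inverse $L^p_0\to\bm W^{1,p}_0$ (Bogovski\u\i's operator) on $\Omega$ and, with uniform bounds for the gradient, on $B_r^+$ and $\Omega_r(y)$, $y\in\Gamma$. An $\bm H^1$ solution of the homogeneous system in $B^+_r$ which vanishes on $T_r$ is smooth up to $T_r$, and its $C^1$ norm on smaller half balls is controlled by its $H^1$ norm. A solution $\vu$ in $B(x,t)$ is biharmonic, so
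\begin{equation}\label{int}
|\vu(x)|+t|\nabla\vu(x)|\le C\fint_{B(x,t)}|\vu|,\qquad|\nabla\vu(x)|\le C\fint_{B(x,t)}|\nabla\vu| .
\end{equation}

\noindent{\bf Sobolev spaces.} If $U$ is a ball of radius $r$ or a set $\Omega_r(y)$, $y\in\Gamma$, and if $E\subset U$ has measure at least $c|U|$, then Poincar\'e's inequality gives
\begin{equation}\label{Poi}
\int_U|\vv|^2\le C\int_E|\vv|^2+Cr^2\int_U|\nabla\vv|^2 .
\end{equation}
By the Hahn-Banach theorem, every $\vl\in(\bm W^{1,p'}_\tau)'$ can be written as
\begin{equation}\label{rep}
\langle\vl,\vp\rangle=\int_\Omega\mathbb G:\nabla\vp+\vg_0\cdot\vp,\qquad\|\mathbb G\|_p+\|\vg_0\|_p\le C\|\vl\|_{-1,p}.
\end{equation}
We say that $\vl$ is \emph{regular} if $\mathbb G$ and $\vg_0$ can be chosen bounded. Regular data are dense.

\begin{remark}\label{test}
Identity \eqref{weak} extends to all bounded $\vp\in\bm W^{1,p'}_\tau$. To see this, write $\vp=(I-\vn\otimes\vn)\vp+(\vp\cdot\vn)\vn$. Approximate $\vp$ in the first term by smooth fields, and $\vp\cdot\vn\in W_0^{1,p'}$ by functions in $C_c^\infty(\Omega)$, keeping the sequences uniformly bounded. The boundary integral then converges by dominated convergence. We shall apply this to the truncations $\vv^{[k]}=\vv\min\{1,k/|\vv|\}$, which are tangential if $\vv$ is, and tend to $\vv$ in any $\bm W^{1,s}$, $s<\infty$, containing $\vv$.
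\end{remark}

\section{Stokes equations: $L^2$-theory}

Let $\bm H_\alpha$ be the Hilbert space of $\vv\in\bm W^{1,2}_\tau$ with $\int_\Gamma\alpha|\vv|^2<\infty$, and let $\bm V_\alpha=\bm H_\alpha\cap\bm V^2$.

\begin{proposition}[{\bf Existence in $\bm H^1$}]\label{L2}
Theorem \ref{A} holds for $p=2$. Moreover $\vu\in\bm V_\alpha$, and \eqref{weak} holds for all $\vp\in\bm H_\alpha$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{coer}
a_\alpha(\vv,\vv)\ge c(\Omega,\alpha_*)\|\vv\|_{\bm H^1}^2\qquad\text{on }\bm H_\alpha .
\end{equation}
Otherwise there are $\alpha_k$ and unit vectors $\vv_k$ of $\bm W^{1,2}_\tau$ with $a_{\alpha_k}(\vv_k,\vv_k)\to0$. By Korn's inequality and compactness, a subsequence converges in $\bm H^1$ to a non-zero tangential rigid motion $\vv$. So $\Omega$ is axisymmetric, and by \eqref{H} the field $\vv$ vanishes on a subset of $\Gamma$ of measure at least $\alpha_*$. This is impossible, as its zeros lie on a line.

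The Lax-Milgram theorem in $\bm V_\alpha$ now gives $\vu$. Bogovski\u\i's operator gives $\pi$, and its range lies in $\bm H^1_0\subset\bm H_\alpha$, so \eqref{weak} holds on $\bm H_\alpha$. The estimates follow from \eqref{coer}. If $(\vu,\pi)$ is any solution in $\bm H^1$ with $\vl=0$, we test with $\vu^{[k]}$. Monotone convergence in the boundary term gives $a_\alpha(\vu,\vu)=0$, whence $\vu=\bm0$ and $\pi=0$.
\end{proof}

\begin{remark}\label{mono}
If $\alpha_k\uparrow\alpha$ and $\alpha_1$ satisfies \eqref{H}, the solutions $\vu_k$ converge weakly to $\vu$ in $\bm H^1$. Indeed, $\vu_k$ minimizes $J_k=\frac12a_{\alpha_k}-\vl$, and $J_j(\vu_k)\le J_k(\vu_k)\le J(\vu)$ for $j\le k$, where $J=\frac12a_\alpha-\vl$. Letting $k$ and then $j$ tend to infinity shows that every weak limit minimizes $J$.
\end{remark}

A \emph{local solution} in $\Omega_r(x)$ is a divergence-free $\vu\in\bm H^1(\Omega_r(x))$, tangential on $\Gamma_r(x)$ and with $\alpha|\vu|^2\in L^1(\Gamma_r(x))$, which satisfies \eqref{weak} with $\vl=0$, for some $\pi\in L^2$ and all $\vp\in\bm H_\alpha$ supported in $B(x,r)$. We set
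\[
e(x,r)=\Big(\fint_{\Omega_r(x)}|\vu|^2\Big)^{1/2}.
\]
For $0\le\beta\in L^1(T_r)$, let
\[
E(\vv,\vw)=\int_{B_r^+}\nabla\vv:\nabla\vw+\int_{T_r}\beta\,\vv\cdot\vw .
\]
A \emph{flat solution} in $B_r^+$ is a minimizer of $E(\vv,\vv)$ among the divergence-free fields of finite energy with $v_3=0$ on $T_r$ and with given values on the hemisphere. Flat solutions form a linear space and restrict to smaller half balls. They have a pressure, as above.

The next inequality is that of \cite[Section 6.2]{AACG}.

\begin{lemma}[{\bf Caccioppoli inequality}]\label{Cac}
A local solution in $\Omega_r(y)$, $y\in\Gamma$, satisfies
\[
\int_{\Omega_{r/2}(y)}|\nabla\vu|^2+\int_{\Gamma_{r/2}(y)}\alpha|\vu|^2\le\frac{C(\Omega)}{r^2}\int_{\Omega_r(y)}|\vu|^2 .
\]
The same holds for flat solutions, with an absolute constant.
\end{lemma}

\begin{proof}
Let $I(\rho)$ be the left side with $\rho$ in place of $r/2$. For $r/2\le\rho<\rho'\le r$, take a cut-off $\eta$ between the two radii and normalize $\pi$ to have mean zero on $\Omega_{\rho'}(y)$. On this set $\|\pi\|_{L^2}\le C\|\nabla\vu\|_{L^2}$. Test with $\eta^2\vu$, and apply Korn's inequality in $\Omega$ to $\eta\vu$. Young's inequality gives
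\[
I(\rho)\le\tfrac12I(\rho')+C(\rho'-\rho)^{-2}\int_{\Omega_r(y)}|\vu|^2 .
\]
Iterating along $\rho_j=r-\frac r2(\frac34)^j$ proves the lemma. The flat case is identical.
\end{proof}

Near $y\in\Gamma$, choose coordinates in which $y=0$ and $\Omega=\{x_3>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Define
\[
z=(x',x_3-\psi(x')),\qquad\tilde\vu(z)=(\vu',u_3-\nabla\psi\cdot\vu')(x),\qquad\beta=\alpha\sqrt{1+|\nabla\psi|^2}.
\]
This preserves volume and divergence, and turns $\vu\cdot\vn=0$ into $\tilde u_3=0$. The half ball $B_r^+$ corresponds to a set between $\Omega_{r/2}(y)$ and $\Omega_{2r}(y)$, on which
\begin{equation}\label{err}
|\tilde\vu|\simeq|\vu|,\qquad|\nabla_x\vu-\nabla_z\tilde\vu|\le C(r|\nabla\tilde\vu|+|\tilde\vu|).
\end{equation}

\begin{lemma}[{\bf Comparison with a flat solution}]\label{comp}
Let $\vu$ be a local solution in $\Omega_{4r}(y)$, $y\in\Gamma$. Let $\vv$ be the flat solution in $B_r^+$, with the above $\beta$, which equals $\tilde\vu$ on the hemisphere. Then
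\[
\fint_{B_r^+}|\nabla(\tilde\vu-\vv)|^2+r^{-2}|\tilde\vu-\vv|^2\le C(\Omega)\,e(y,4r)^2 .
\]
\end{lemma}

\begin{proof}
Extend $\vw=\tilde\vu-\vv$ by zero. Then $\vw=\tilde\vp$ for some $\vp\in\bm V_\alpha$, and $a_\alpha(\vu,\vp)=0=E(\vv,\vw)$. Reflect $\tilde\vu$ and $\vw$ across $T_r$, the first two components evenly and the third oddly. Since then $\vw\in\bm H^1_0(B_r)$ and the fields are divergence-free, $2\int_{B_r^+}\DT\tilde\vu:\DT\vw=\int_{B_r^+}\nabla\tilde\vu:\nabla\vw$. On the boundary,
\[
\vu\cdot\vp=\tilde\vu\cdot\vw+(\nabla\psi\cdot\tilde\vu')(\nabla\psi\cdot\vw').
\]
Using \eqref{err} and $\|\vw\|_{L^2}\le Cr\|\nabla\vw\|_{L^2}$, we obtain
\[
E(\vw,\vw)=E(\tilde\vu,\vw)-a_\alpha(\vu,\vp)\le C\big(rE(\tilde\vu,\tilde\vu)^{1/2}+\|\tilde\vu\|_{L^2(B_r^+)}\big)E(\vw,\vw)^{1/2}.
\]
By Lemma \ref{Cac}, the parenthesis is at most $C\|\vu\|_{L^2(\Omega_{4r}(y))}$.
\end{proof}

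\section{Stokes equations: $L^\infty$-theory}\label{sec:inf}

\subsection{A weighted inequality}

For $\vg:\R^2\to\R^2$, the Stokes flow in $\R^3_+$ with boundary value $(\vg,0)$ is given, after Fourier transformation in $z'$, by
\begin{equation}\label{ext}
\widehat{\bm U}'=\Big(\hat\vg-z_3\frac{\xi\,(\xi\cdot\hat\vg)}{|\xi|}\Big)e^{-|\xi|z_3},\quad
\widehat U_3=-iz_3(\xi\cdot\hat\vg)e^{-|\xi|z_3},\quad
\widehat\Pi=-2i(\xi\cdot\hat\vg)e^{-|\xi|z_3}.
\end{equation}
Its tangential traction is $-\partial_3\bm U'|_{z_3=0}=\Lambda\vg$, where $\Lambda$ has the symbol $|\xi|I+\xi\otimes\xi/|\xi|$. The inverse of $\Lambda$ is the convolution with the positive definite matrix
\[
W(x)=\frac1{4\pi|x|}\Big(I+\frac{x\otimes x}{|x|^2}\Big),\qquad x\in\R^2 .
\]
In the next statement $W\vg$ is a pointwise product.

\begin{proposition}[{\bf Weighted positivity}]\label{pos}
For all $\vg\in C_c^\infty(\R^2;\R^2)$,
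\[
\int_{\R^2}\Lambda\vg\cdot W\vg\ \ge\ \frac12|\vg(0)|^2 .
\]
\end{proposition}

\begin{proof}
Let $Q(\vg,\vv)=\int\Lambda\vg\cdot W\vv$. We first show that $Q(\vg,\vg)\ge0$ if $\vg$ vanishes near the origin.

{\bf (i) Reduction to matrices.} Use polar coordinates $(r,\phi)$. Put $g_\pm=g_1\pm ig_2$ and $D_\pm=\partial_1\pm i\partial_2$, and let $R_\pm$ have the symbol $-i(\xi_1\pm i\xi_2)/|\xi|$. Then
\[
(2\Lambda\vg)_\pm=R_\pm(3D_\mp g_\pm+D_\pm g_\mp),\qquad(8\pi rW\vg)_\pm=3g_\pm+e^{\pm2i\phi}g_\mp .
\]
By Fourier analysis in $(\log r,\phi)$, the field $\vg$ is a superposition of the modes
\[
g_\pm=X_\pm r^{it}e^{i(k\pm1)\phi},\qquad k\in\mathbb Z,\ t\in\R .
\]
On $(X_+,X_-)$, the operator $8\pi rW$ acts by $J=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$, and $2r\Lambda$ acts by a matrix $L(k,t)$ computed below. By Plancherel's theorem for the measure $dr\,d\phi/r$, it suffices to show that the Hermitian part of $JL$ is non-negative. The reflection in the $x_1$-axis exchanges $k$ and $-k$, so we take $k\ge0$.

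Let $E_j=r^{-1+it}e^{ij\phi}$; these are the modes of the corresponding decomposition of $L^2(\R^2)$. With $\Gam$ denoting Euler's gamma function, set
\[
\gamma_j=\Gam\Big(\frac{j+1+it}2\Big)\Big/\Gam\Big(\frac{j+1-it}2\Big).
\]
The Mellin transform of the Bessel function gives the classical formula
\[
\widehat{E_j}(\xi)=(-i)^{|j|}\,2^{it}\gamma_{|j|}\,|\xi|^{-1-it}e^{ij\arg\xi}
\]
for the unitary Fourier transform. Hence
\[
R_+E_k=\frac{\gamma_k}{\gamma_{k+1}}E_{k+1},\qquad R_-E_k=-\frac{\gamma_k}{\gamma_{k-1}}E_{k-1}\ \ (k\ge1),\qquad R_-E_0=\frac{\gamma_0}{\gamma_1}E_{-1}.
\]
Also $D_\mp g_\pm=(1+it\pm k)X_\pm E_k$. For $k=0$ we get $L=\lambda_0J$ with $\lambda_0=(1+it)\gamma_0/\gamma_1$. For $k\ge1$ we get
\[
L=\begin{pmatrix}3\lambda_+&-\bar\omega\lambda_-\\-\omega\lambda_+&3\lambda_-\end{pmatrix},\qquad
JL=\begin{pmatrix}(9-\omega)\lambda_+&3(1-\bar\omega)\lambda_-\\3(1-\omega)\lambda_+&(9-\bar\omega)\lambda_-\end{pmatrix},
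\]
where
\[
\lambda_\pm=\big(k\pm(1+it)\big)\frac{\gamma_k}{\gamma_{k\pm1}},\qquad\omega=\frac{\gamma_{k+1}}{\gamma_{k-1}}=\frac{k+it}{k-it}.
\]
Changing $t$ into $-t$ conjugates all entries, so we take $t>0$.

{\bf (ii) Positivity of the matrices.} The sequence $\vartheta_j=\arg(j+it)$, $j\ge0$, is decreasing and convex. Let $k\ge1$, $\vartheta=\vartheta_k$ and $\nu=|k+it|$, so that $\omega=e^{2i\vartheta}$. The product formula for the gamma function gives
\[
\frac{\gamma_k}{\gamma_{k-1}}=\exp\Big(2i\sum_{j\ge0}(-1)^j\vartheta_{k+j}\Big)=e^{i(\vartheta+\eta_k)},\qquad
\eta_k=\sum_{j\ge0}(-1)^j(\vartheta_{k+j}-\vartheta_{k+j+1}).
\]
By convexity,
\begin{equation}\label{eta}
0\le\eta_k\le\vartheta_k-\vartheta_{k+1}\le\vartheta_{k-1}-\vartheta_k\le\pi/2 .
\end{equation}
In particular $\lambda_0=|1+it|e^{-i\eta_1}$ has non-negative real part, which settles the case $k=0$. For $k\ge1$ we have
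\[
\lambda_\pm=e^{i\eta_k}(\nu\pm\cos\vartheta-i\sin\vartheta),
\]
and the parenthesis has argument $-|\vartheta_k-\vartheta_{k\pm1}|$. By \eqref{eta}, the factor $e^{i\eta_k}$ turns it towards the positive real axis without crossing that axis. Therefore
\[
\operatorname{Re}\lambda_\pm\ge\nu\pm\cos\vartheta,\qquad-\sin\vartheta\le\operatorname{Im}\lambda_\pm\le0,\qquad|\lambda_+|^2+|\lambda_-|^2=2(\nu^2+1).
\]
Let $(h_{ij})$ be the Hermitian part of $JL$. Since $9-\omega=8+2\sin^2\vartheta-2i\sin\vartheta\cos\vartheta$, we find
\[
h_{11}\ge8(\nu+\cos\vartheta),\qquad h_{22}\ge8(\nu-\cos\vartheta),\qquad|h_{12}|\le3\sin\vartheta\,(|\lambda_+|+|\lambda_-|).
\]
As $\nu\sin\vartheta=t$, this gives
\[
|h_{12}|^2\le36(t^2+\sin^2\vartheta)\le64(k^2-1+t^2+\sin^2\vartheta)\le h_{11}h_{22}.
\]
Thus $Q(\vg,\vg)\ge0$ when $\vg$ vanishes near the origin.

{\bf (iii) The value at the origin.} We have $|Q(\vg,\vv)|\le C\|\nabla\vg\|_{L^2}\|\vv/r\|_{L^2}$. Cutting off near the origin, we deduce that $Q(\vg,\vg)\ge0$ whenever $\vg(0)=0$. For general $\vg$, apply this to $\vg-\vg_\eps$, where $\vg_\eps=\vg(\cdot/\eps)$. By scaling, $Q(\vg_\eps,\vg_\eps)=Q(\vg,\vg)$. Since $|\Lambda\vg|\le C(1+r)^{-3}$, as $\eps\to0$ we have $Q(\vg,\vg_\eps)\to0$ and
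\[
Q(\vg_\eps,\vg)=Q(\vg,\vg(\eps\,\cdot))\longrightarrow\vg(0)\cdot\int W\Lambda\vg=|\vg(0)|^2 .
\]
Hence $2Q(\vg,\vg)-|\vg(0)|^2\ge0$.
\end{proof}

\subsection{Boundedness of the velocity}

\begin{lemma}\label{flat}
There is an absolute constant $C$ such that every flat solution in $B_r^+$ satisfies
\[
\|\vv\|_{L^\infty(B^+_{r/16})}\le C\Big(\fint_{B_r^+}|\vv|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may take $r=16$. We may also suppose $\beta$ bounded: by the argument of Remark \ref{mono}, the flat solutions with coefficient $\min\{\beta,k\}$ and the same values on the hemisphere converge weakly in $\bm H^1$ to $\vv$. By Lemma \ref{Cac}, it is enough to bound $\vv$ on $B_1^+$ by $CA$, where $A=\|\vv\|_{H^1(B_8^+)}$.

Let $\vg$ be the trace of $\vv'$ multiplied by a cut-off supported in $T_7$ and equal to $1$ on $T_6$. Then $\|\vg\|_{H^{1/2}}+\|\vg\|_{L^4}\le CA$. Let $\bm U$ be given by \eqref{ext}. The difference $\vw=\bm U-\vv$ solves the Stokes system in $B_6^+$ and vanishes on $T_6$, so $\|\vw\|_{C^1(\overline{B_5^+})}\le CA$. The boundary condition for $\vv$ now reads
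\begin{equation}\label{bc}
\Lambda\vg=-\beta\vg-\partial_3\vw'\qquad\text{in }T_5 .
\end{equation}
In particular $\Lambda\vg\in L^2(T_5)$. Choose $\zeta\in C_c^\infty(T_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. The matrix $(1-\zeta)W$ is bounded and Lipschitz, hence a multiplier of $H^{1/2}$. Proposition \ref{pos} therefore gives
\[
\tfrac12|\vg(y)|^2\le\int\Lambda\vg(x)\cdot(\zeta W)(x-y)\,\vg(x)\,dx+CA^2\qquad\text{for a.e. }y\in T_3 .
\]
Indeed, this holds for the mollifications of $\vg$, and both sides converge in $L^1(T_3)$ because $\zeta W\in L^1$. We insert \eqref{bc}. The term containing $\beta$ is non-positive, since $W$ is positive definite. So
\[
|\vg(y)|^2\le CA\int_{|x-y|<1}\frac{|\vg(x)|}{|x-y|}\,dx+CA^2\le CA\|\vg\|_{L^4}+CA^2\le CA^2 .
\]
The convolution kernel of $\vg\mapsto\bm U$ is bounded by $Cz_3/|z|^3$. Hence $|\bm U|\le C\|\vg\|_{L^\infty(T_3)}+C\|\vg\|_{L^1}\le CA$ on $B_1^+$, and the same bound follows for $\vv=\bm U-\vw$.
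\end{proof}

\begin{proposition}[{\bf Local boundedness}]\label{bdd}
A local solution in $\Omega_r(x_0)$, $x_0\in\overline\Omega$, satisfies
\[
\|\vu\|_{L^\infty(\Omega_{r/2}(x_0))}\le C(\Omega)\,e(x_0,r).
\]
\end{proposition}

\begin{proof}
Suppose first that $\vu$ is a local solution in $\Omega_\rho(y)$, $y\in\Gamma$. Put $\rho_j=32^{-j}\rho$ and $e_j=e(y,\rho_j)$. For $j\ge1$, let $\vv_j$ be the comparison field of Lemma \ref{comp} in $B^+_{\rho_j}$. There the quadratic mean of $\tilde\vu-\vv_j$ is at most $C\rho_je_{j-1}$. Lemma \ref{flat}, applied to $\vv_1$ and to $\vv_{j+1}-\vv_j$, yields
\[
|\vv_1|\le Ce_0\ \text{ on }B^+_{2\rho_2},\qquad|\vv_{j+1}-\vv_j|\le C(\rho_je_{j-1}+\rho_{j+1}e_j)\ \text{ on }B^+_{2\rho_{j+2}} .
\]
Summing on $B^+_{2\rho_{k+1}}$, we get $e_{k+1}\le Ce_0+C\sum_{j<k}\rho_je_j$. Since $\sum\rho_j\le2$, the discrete Gronwall lemma gives $e_k\le Ce_0$. Thus $e(y,t)\le Ce(y,\rho)$ for all $t\le\rho$.

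Now let $x\in\Omega_{r/2}(x_0)$. If $\delta(x)\ge r/8$, use \eqref{int}. Otherwise \eqref{int} and the first part give
$|\vu(x)|\le Ce(x^*,2\delta(x))\le Ce(x^*,r/4)\le Ce(x_0,r)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
Fix $x\in\Omega$ and let $d_j=2^{-j}\operatorname{diam}\Omega$. In \eqref{rep}, restrict $\mathbb G$ and $\vg_0$ to the shell $\{d_{j+1}\le|\cdot-x|<d_j\}$, and call $\vu_j$ the corresponding solution. Then $\vu=\sum_{j\ge0}\vu_j$ in $\bm H^1$. By Proposition \ref{L2} and H\"older's inequality,
\[
\|\vu_j\|_6\le Cd_j^{3/2-3/p}\|\vl\|_{-1,p}.
\]
Each $\vu_j$ is a local solution in $\Omega_{cd_j}(x)$. Using Proposition \ref{bdd} for $t\le cd_j/2$ and H\"older's inequality for larger $t$, we find
\[
\Big(\fint_{\Omega_t(x)}|\vu_j|^2\Big)^{1/2}\le Cd_j^{-1/2}\|\vu_j\|_6\le Cd_j^{1-3/p}\|\vl\|_{-1,p}.
\]
We sum over $j$ and let $t\to0$ at the Lebesgue points of $|\vu|^2$.
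\end{proof}

\section{Estimates}

\subsection{Two decay estimates}

The number $\theta(y,t)$ measures the friction seen at scale $t$. Where it is small we compare with perfect slip, and where it is large we compare with no slip.

\begin{lemma}[{\bf Comparison with perfect slip}]\label{small}
Let $\eps\in(0,1)$, $y\in\Gamma$, and let $\vu$ be a local solution in $\Omega_r(y)$ with $|\vu|\le S$. For $0<t\le r$,
\[
\fint_{\Omega_t(y)}|\nabla\vu|\le C(\Omega,\eps)\Big(\frac rt\Big)^\eps\Big(\fint_{\Omega_r(y)}|\nabla\vu|+S+S\sup_{t\le\rho\le r}\fint_{\Gamma_\rho(y)}\alpha\Big).
\]
\end{lemma}

\begin{proof}
For $\rho\le r/4$ set $D(\rho)=\fint_{B_\rho^+}|\nabla\tilde\vu|$, and let $\vv$ be the comparison field in $B_\rho^+$. By Lemmas \ref{comp} and \ref{flat},
\[
\fint_{B^+_\rho}|\nabla(\tilde\vu-\vv)|\le CS,\qquad|\vv|\le CS\ \text{ on }B^+_{\rho/16}.
\]
After reflection, $\vv$ solves the Stokes system in $B_{\rho/16}$ with a force carried by $T_{\rho/16}$, of surface density $-2\beta\vv$. Let $\vw$ be the convolution of this force with the Stokes fundamental matrix, whose gradient is $O(|z|^{-2})$. By Fubini's theorem,
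\[
\fint_{B_\rho}|\nabla\vw|\le CS\fint_{\Gamma_\rho(y)}\alpha .
\]
Applying \eqref{int} to $\vv-\vw$, we obtain for $\kappa\le1/32$
\[
D(\kappa\rho)\le C_0D(\rho)+C\kappa^{-3}S\Big(1+\fint_{\Gamma_\rho(y)}\alpha\Big),
\]
with $C_0\ge2$ independent of $\kappa$. Choose $\kappa$ with $C_0\le\kappa^{-\eps}$, iterate from $\rho=r/4$ down to the scale $2t$, and return to $\vu$ by \eqref{err}.
\end{proof}

\begin{lemma}[{\bf Comparison with no slip}]\label{large}
Let $q>1$, $[\alpha]_q\le K$ and $\eps\in(0,1)$. There are $M,r_1,C>0$, depending only on $\Omega,q,K,\eps$, with the following property. If $\vu$ is a local solution in $\Omega_r(y)$, $y\in\Gamma$, if $0<t\le r\le r_1$, and if $\theta(y,\rho)\ge M$ for $t<\rho\le r$, then
\[
e(y,t)\le C(t/r)^{1-\eps}e(y,r).
\]
\end{lemma}

\begin{proof}
By iteration, it suffices to find $\kappa\le1/32$, $M$ and $r_1$ such that $e(y,\kappa\rho)\le\kappa^{1-\eps}e(y,\rho)$ whenever $\rho\le r_1$ and $\theta(y,\rho)\ge M$. Suppose that for a given $\kappa$ no such $M,r_1$ exist. We then have $\alpha_k,\vu_k,y_k$ and $\rho_k\to0$ with
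\[
[\alpha_k]_q\le K,\quad\theta_k(y_k,\rho_k)\to\infty,\quad e_k(y_k,\rho_k)=1,\quad e_k(y_k,\kappa\rho_k)>\kappa^{1-\eps}.
\]
Take the comparison fields in $B^+_{\rho_k/4}$ and rescale them to flat solutions $\vv_k$ in $B_1^+$, with coefficients $\beta_k$. They differ from the rescaled $\tilde\vu_k$ by $O(\rho_k)$ in $L^2$. By Lemma \ref{Cac},
\[
\|\vv_k\|^2_{H^1(B^+_{1/2})}+\int_{T_{1/2}}\beta_k|\vv_k|^2\le C(\Omega).
\]
A subsequence converges in $L^2(B^+_{1/2})$ and in $L^2(T_{1/2})$ to an $\bm H^1$ solution $\vv$ of the Stokes system.

Let $T\subset T_{1/2}$ be a disc. By (W1) and (W2), there are sets $E_k\subset T$ with $|E_k|\ge c|T|$ and $\inf_{E_k}\beta_k\to\infty$, where $c$ does not depend on $T$. Hence $\int_{E_k}|\vv|^2\to0$, and so $|T\cap\{\vv=\bm0\}|\ge c|T|$. By Lebesgue's density theorem, $\vv=\bm0$ on $T_{1/2}$. Therefore $|\vv(z)|\le C|z|$ in $B^+_{1/4}$, and passing to the limit gives $\kappa^{1-\eps}\le C(\Omega)\kappa$. This is false if $\kappa$ was chosen small.
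\end{proof}

\subsection{A weak reverse H\"older inequality}

Let $p\ne2$ and $\alpha\in RH_{q(p)}$. By (W3), $\alpha$ satisfies the reverse H\"older inequality with some exponent $q\in(q(p),P)$. We choose $s$ and $b$ as follows:
\begin{equation}\label{par}
\begin{aligned}
&P<s<q+1,&&b=q/s&&\text{if }P\le3,\\
&P<s<3q/2,&&b=1&&\text{if }P>3 .
\end{aligned}
\end{equation}
In both cases
\begin{equation}\label{mu}
\tfrac12<b\le1,\qquad bs\ge q,\qquad\mu:=3-s+bs\Big(1-\frac2q\Big)>0 .
\end{equation}
Indeed, $\mu=q+1-s$ in the first case and $\mu=3-2s/q$ in the second. Fix $\eps>0$ with $s\eps<\min\{1,\mu\}$. Constants now have the dependence stated in Theorem \ref{A}. Define
\[
m(x)=1+\frac{\min\{1,\theta(x^*,\delta(x))\}^b}{\delta(x)}\quad\text{if }\delta(x)<r_0,\qquad m(x)=1\quad\text{otherwise},
\]
and
\[
G_{\vu}=|\nabla\vu|+m|\vu| .
\]
We have $1\le m\le C/\delta$ and, by (W1), $m\simeq m(x)$ on $B(x,\delta(x)/2)$.

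\begin{lemma}[{\bf Inequalities of Fefferman-Phong type}]\label{FP}
\ \\
{\bf (i)} $\|G_{\vv}\|_2^2\le Ca_\alpha(\vv,\vv)$ for $\vv\in\bm H_\alpha$.\\
{\bf (ii)} If $p\le3$, then $\int_\Gamma\alpha^{p-1}|\vv|^p\le C\|G_{\vv}\|_p^p$ for $\vv\in\bm W^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
Define $m_0$ as $m$, with $\delta(x)\alpha(x^*)$ in place of $\theta(x^*,\delta(x))$. Cover $\Omega$ by balls $U=B(x,\delta(x)/2)$ with bounded overlap. For $y\in\Gamma$ write $a=\alpha(y)$ and $v(t)=\vv(y-t\vn(y))$.

{\bf (i)} By (W1) and (W2), $m_0\ge cm(x)$ on a fixed proportion of $U$. So \eqref{Poi} gives
\[
\int_Um^2|\vv|^2\le C\int_U\big(|\nabla\vv|^2+m_0^2|\vv|^2\big).
\]
On each normal segment, Hardy's inequality for $v-v(0)$ and the condition $2b>1$ give
\[
\int_0^{r_0}\frac{\min\{1,at\}^{2b}}{t^2}|v|^2\,dt\le8\int_0^{r_0}|v'|^2\,dt+Ca|v(0)|^2 .
\]
Sum over $U$, integrate over $y$, and use \eqref{coer}.

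{\bf (ii)} By \eqref{par} we have $bp\le q$; note that $p<3/2$ and $q>2$ if $P>3$. Hence the reverse H\"older inequality gives $\fint_Um_0^p\le Cm(x)^p$. Split $\vv$ into its mean on $U$ and the remainder, and use $m_0\le C/\delta$ with Poincar\'e's inequality. This gives $\int_Um_0^p|\vv|^p\le C\int_UG_{\vv}^p$. If $a>1/r_0$, then $m_0\ge a$ for $0<t<1/a$, so
\[
a^{p-1}|v(0)|^p\le C\int_0^{1/a}\big(|v'|^p+a^p|v|^p\big)dt\le C\int_0^{r_0}\big(|v'|^p+m_0^p|v|^p\big)dt .
\]
We integrate over these $y$. On the set where $a\le1/r_0$, the trace theorem suffices.
\end{proof}

\begin{proposition}[{\bf Weak reverse H\"older inequality}]\label{wrh}
There is $r_2>0$ such that, for $x_0\in\overline\Omega$ and $r\le r_2$, every local solution in $\Omega_{250r}(x_0)$ satisfies
\[
\Big(\fint_{\Omega_r(x_0)}G_{\vu}^s\Big)^{1/s}\le C\Big(\fint_{\Omega_{250r}(x_0)}G_{\vu}^2\Big)^{1/2}.
\]
\end{proposition}

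\begin{proof}
If $\delta(x_0)\ge4r$, then $m$ is comparable to a constant on $B(x_0,2r)$ and \eqref{int} gives the result. Otherwise $\Omega_r(x_0)\subset\Omega_{5r}(x_0^*)$. It is therefore enough to treat $x_0\in\Gamma$, with $42$ in place of $250$. We omit the centre $x_0$ from the notation and put $\theta_0=\theta(x_0,r)$.

{\bf (i) A bound for any $\theta_0$.} We claim that every local solution in $\Omega_{8r}$ satisfies
\begin{equation}\label{step}
\Big(\fint_{\Omega_r}G_{\vu}^s\Big)^{1/s}\le C\fint_{\Omega_{4r}}|\nabla\vu|+C\Big(1+\frac{\theta_0^b}r\Big)e(x_0,8r).
\end{equation}
Let $D=\fint_{\Omega_{4r}}|\nabla\vu|$ and $S=\sup_{\Omega_{4r}}|\vu|$. By Proposition \ref{bdd}, $S\le Ce(x_0,8r)$. For $x\in\Omega_r$ put $y=x^*\in\Gamma_{2r}$, $t=\delta(x)<r$ and
\[
A(y,t)=\sup_{t\le\rho\le2r}\fint_{\Gamma_\rho(y)}\alpha .
\]
From \eqref{int} and Lemma \ref{small} in $\Omega_{2r}(y)$ we get the two bounds
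\[
|\nabla\vu(x)|\le CS/t,\qquad|\nabla\vu(x)|\le C(r/t)^\eps(D+S+SA).
\]
Since $\min\{1/t,A\}\le t^{b-1}A^b$ and $m(x)\le1+t^{b-1}A^b$, it follows that
\begin{equation}\label{pt}
G_{\vu}(x)\le C(r/t)^\eps\big(D+S+S\,t^{b-1}A^b\big).
\end{equation}
By (W1) and the reverse H\"older inequality, $\int_{\Gamma_{4r}}\alpha^q\le Cr^2(\theta_0/r)^q$. The Hardy-Littlewood maximal theorem on $\Gamma$ and H\"older's inequality give, respectively,
\[
\int_{\Gamma_{2r}}A(y,t)^q\,dy\le Cr^2\Big(\frac{\theta_0}r\Big)^q,\qquad A(y,t)\le C\Big(\frac rt\Big)^{2/q}\frac{\theta_0}r .
\]
Writing $A^{bs}=A^qA^{bs-q}$ and using \eqref{mu}, we obtain
\[
\frac1{r^3}\int_0^r\!\int_{\Gamma_{2r}}\Big(\frac rt\Big)^{s\eps}t^{(b-1)s}A^{bs}\,dy\,dt
\le C\Big(\frac{\theta_0^b}r\Big)^s\int_0^1\tau^{\mu-1-s\eps}\,d\tau\le C\Big(\frac{\theta_0^b}r\Big)^s .
\]
As $s\eps<1$, the other terms in \eqref{pt} contribute at most $C(D+S)^s$. This proves \eqref{step}.

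{\bf (ii) The case $\theta_0\le1$.} By (W1), for any value of $\theta_0$ we have $m\ge c(1+\min\{1,\theta_0\}^b/r)$ on the ball $B(x_0-\frac r2\vn(x_0),\frac r4)$. So \eqref{Poi} gives
\begin{equation}\label{low}
\Big(1+\frac{\min\{1,\theta_0\}^b}r\Big)e(x_0,42r)\le C\Big(\fint_{\Omega_{42r}}G_{\vu}^2\Big)^{1/2}.
\end{equation}
If $\theta_0\le1$, the result follows from \eqref{step} and \eqref{low}.

{\bf (iii) The case $\theta_0>1$.} Let $N=e(x_0,42r)/r$. By \eqref{low}, it suffices to prove $\int_{\Omega_r}G_{\vu}^s\le Cr^3N^s$. With $M$ from Lemma \ref{large}, define for $y\in\Gamma_{2r}$
\[
\rho(y)=\sup\{t\in(0,r]:\theta(y,t)\le M\},\qquad\sup\emptyset=0 .
\]
If $\rho(y)>0$, then $\theta(y,\rho(y))\le M$ by continuity. Lemma \ref{large} gives
\begin{equation}\label{dec}
e(y,t)/t\le C(r/t)^\eps N\qquad\text{for }\rho(y)\le t\le40r,\ t>0,
\end{equation}
the range $t\ge r$ being trivial. If $x\in\Omega_r$ and $\delta(x)\ge\rho(x^*)$, then \eqref{int} and \eqref{dec} yield
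\[
G_{\vu}(x)\le Ce(x^*,2\delta(x))/\delta(x)\le C(r/\delta(x))^\eps N .
\]
These points contribute at most $Cr^3N^s$.

The remaining points lie in the union of the balls $B(y,\rho(y))$, $y\in\Gamma_{2r}$. By Vitali's lemma, they are covered by balls $B(y_i,5\rho_i)$, $\rho_i=\rho(y_i)$, such that the $B(y_i,\rho_i)$ are disjoint. Comparing surface areas, $\sum\rho_i^2\le Cr^2$. By (W1), $\theta(y_i,5\rho_i)\le CM$. We apply \eqref{step} with centre $y_i$ and radius $5\rho_i$, then Lemma \ref{Cac} and \eqref{dec}:
\[
\int_{\Omega_{5\rho_i}(y_i)}G_{\vu}^s\le C\rho_i^3\Big(\frac{e(y_i,40\rho_i)}{\rho_i}\Big)^s\le C\rho_i^3\Big(\frac r{\rho_i}\Big)^{s\eps}N^s\le Cr\rho_i^2N^s .
\]
Summation over $i$ ends the proof.
\end{proof}

\section{Stokes equations: $L^p$-theory}\label{sec:Lp}

\subsection{Solutions in $W^{1,p}(\Omega)$}

We use Shen's real variable lemma \cite{Shen07} in the following form, which is contained in \cite[Theorem 2.2]{Geng}.

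\begin{lemma}\label{shen}
Let $2<P<s$ and $\gamma>2$, and let $G\in L^2(\Omega)$ and $F\in L^P(\Omega)$ be non-negative. Suppose that for each ball $B$ centred in $\overline\Omega$, of radius at most $r_3$, we have $G\le G_B+R_B$ on $\Omega\cap2B$, where
\[
\fint_{\Omega\cap2B}|G_B|^2\le C_1\fint_{\Omega\cap\gamma B}F^2,\qquad
\Big(\fint_{\Omega\cap2B}|R_B|^s\Big)^{2/s}\le C_1\fint_{\Omega\cap\gamma B}(G^2+F^2).
\]
Then $\|G\|_P\le C(\|G\|_2+\|F\|_P)$, with $C=C(\Omega,P,s,\gamma,r_3,C_1)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{A}]
By Proposition \ref{L2} we may assume $p\ne2$.

{\bf (i) The estimate.} For $X=(\mathbb G,\vg)\in L^2(\Omega)$, consider the functional
\[
\vp\mapsto\int_\Omega\mathbb G:\nabla\vp+m\,\vg\cdot\vp .
\]
By Lemma \ref{FP}(i) it is continuous on $\bm H_\alpha$, and the Lax-Milgram solution $\vu\in\bm V_\alpha$ satisfies $\|G_{\vu}\|_2\le C\|X\|_2$. Thus $\mathcal TX=(\nabla\vu,m\vu)$ defines a bounded operator on $L^2$. It is symmetric because $a_\alpha$ is.

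Let $X\in L^P$. Given a small ball $B$, write $\vu=\vv+\vw$, where $\vv$ corresponds to $X\mathbf 1_{500B}$. Then $G_{\vu}\le G_{\vv}+G_{\vw}$ and $\|G_{\vv}\|_2^2\le C\int_{\Omega\cap500B}|X|^2$. The field $\vw$ is a local solution in $\Omega\cap500B$, and $G_{\vw}\le G_{\vu}+G_{\vv}$. By Proposition \ref{wrh}, Lemma \ref{shen} applies with $G=G_{\vu}$, $G_B=G_{\vv}$, $R_B=G_{\vw}$ and $F=|X|$. Hence $\mathcal T$ is bounded on $L^P$ and, by symmetry, for the norm of $L^{P'}$.

Given $\vl$ as in \eqref{rep}, with $\mathbb G,\vg_0\in L^2\cap L^p$, take $\vg=\vg_0/m$. Since $m\ge1$, we obtain
\begin{equation}\label{Gp}
\|\vu\|_{\bm W^{1,p}}\le C\|G_{\vu}\|_p\le C(\|\mathbb G\|_p+\|\vg_0\|_p).
\end{equation}
Test fields which vanish on $\Gamma$ do not see $\alpha$, so Bogovski\u\i's operator gives
\begin{equation}\label{pres}
\|\pi\|_p\le C(\Omega,p)\big(\|\nabla\vu\|_p+\|\vl\|_{-1,p}\big).
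\end{equation}

{\bf (ii) Existence.} For $p>2$, the solution in $\bm H^1$ is thus a solution in $\bm W^{1,p}$ and satisfies \eqref{main}. Lemma \ref{FP}(ii) gives \eqref{mainb}.

For $p<2$, approximate $\mathbb G$ and $\vg_0$ in $L^p$ by bounded functions. By \eqref{Gp} and \eqref{pres}, the solutions $(\vu_k,\pi_k)$ form a Cauchy sequence in $\bm W^{1,p}\times L^p$. Moreover $\alpha\vu_k$ is a Cauchy sequence in $\bm L^1(\Gamma)$. For $p<3/2$, this follows from $\alpha\in L^{2p'/3}(\Gamma)$ and the trace embedding of $W^{1,p}(\Omega)$ into $L^{(2p'/3)'}(\Gamma)$. For $3/2\le p<2$, it follows from $p'-1=q(p)$, Lemma \ref{FP}(ii) and
\[
\int_\Gamma\alpha|\vv|\le\Big(\int_\Gamma\alpha^{p'-1}\Big)^{1/p'}\Big(\int_\Gamma\alpha^{p-1}|\vv|^p\Big)^{1/p}.
\]
The limit is a solution in $\bm W^{1,p}$ satisfying \eqref{main} and \eqref{mainb}.

{\bf (iii) Uniqueness.} For $p>2$ this is contained in Proposition \ref{L2}. Let $p<2$, and let $(\vu,\pi)$ be a solution with $\vl=0$. For $\bm f\in\bm C_c^\infty(\Omega)$, let $\vv$ be the solution in $\bm W^{1,p'}$ with force $\bm f$. It is bounded by Theorem \ref{C}, so Remark \ref{test} gives $a_\alpha(\vu,\vv)=0$. The same remark allows us to test the equation of $\vv$ with $\vu^{[k]}$. Since $\alpha|\vu||\vv|\in L^1(\Gamma)$, we can let $k\to\infty$ and find $\int_\Omega\bm f\cdot\vu=a_\alpha(\vv,\vu)=0$. Hence $\vu=\bm0$ and $\pi=0$.
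\end{proof}

If uniformity is not required, the Lebesgue classes are reached by a compact perturbation. These coefficients are multipliers, so the next statement should be compared with \cite[Theorem 3.1]{BS}.

\begin{corollary}\label{Leb}
Let $\alpha\in L^t(\Gamma)$, with $t=\max\{2,2P/3\}$ if $P\ne3$ and $t>2$ if $P=3$. Then \eqref{S} has a unique solution in $\bm W^{1,p}$, and \eqref{main} holds with a constant depending on $\alpha$.
\end{corollary}

\begin{proof}
The trace embeddings give $|\int_\Gamma\alpha\vu\cdot\vp|\le C\|\alpha\|_{L^t}\|\vu\|_{\bm W^{1,p}}\|\vp\|_{\bm W^{1,p'}}$. So $a_\alpha$ defines $A_\alpha:\bm V^p\to(\bm V^{p'})'$. The operator $A_1$ is invertible by Theorem \ref{A}. The difference $A_\alpha-A_1$ is compact for bounded $\alpha$, hence for $\alpha\in L^t$ by approximation. For $p\ge2$, $A_\alpha$ is injective by \eqref{coer} and therefore invertible. The case $p<2$ follows by taking adjoints, and the pressure is recovered as before.
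\end{proof}

\subsection{Optimality}

\begin{proof}[\bf Proof of Theorem \ref{B}]
The condition $q<q(p)$ means that $1/(p-q)<\min\{1,2/q\}$. We can therefore choose $\sigma$ and $d$ with
\[
\frac1{p-q}<\sigma<\min\Big\{1,\frac2q\Big\},\qquad\max\{0,3-\sigma p\}<d<2-\sigma q .
\]

{\bf 1. The coefficients.} Let $\Sigma\subset\Gamma$ be the image, under a chart, of a self-similar four-corner Cantor set of dimension $d$. Its position is chosen in Step 2. For small $t$, its $t$-neighbourhood $\Sigma_t$ in $\R^3$ satisfies
\[
|\Sigma_t|\le Ct^{3-d},\qquad|\Sigma_t\cap\Gamma|\ge ct^{2-d},\qquad|\Sigma_t\cap\Gamma_\rho(y)|\le Ct^{2-d}\rho^d\quad(t\le\rho).
\]
For $0\le h\le1$ let $w_h=(h+\dist(\cdot,\Sigma))^{-\sigma}$. Since $\sigma q<2-d$, the last bound gives
\begin{equation}\label{A1}
\Big(\fint_{\Gamma_\rho(y)}w_h^q\Big)^{1/q}\le C\big(\rho+h+\dist(y,\Sigma)\big)^{-\sigma}\le C\inf_{\Gamma_\rho(y)}w_h
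\end{equation}
for all $\rho\le R_0$. So $[1+\lambda w_h]_q\le C$, uniformly in $\lambda,h\in[0,1]$.

{\bf 2. The velocity does not vanish on $\Sigma$.} For $\bm f\in\bm C_c^\infty(\Omega)$, let $\vu_\lambda$ be the solution in $\bm H^1$ with friction $\alpha=1+\lambda w_0$. By Theorem \ref{C}, it is bounded uniformly in $\lambda\in[0,1]$. By \eqref{A1}, $\fint_{\Gamma_\rho(y)}\alpha\le C\rho^{-\sigma}$. Lemma \ref{small} with $\eps<1-\sigma$ and \eqref{int} then give $|\nabla\vu_\lambda|\le C\delta^{-\sigma-\eps}$ near $\Gamma$. Hence the $\vu_\lambda$ are uniformly H\"older continuous near $\Gamma$. Subtracting the equations, we also find
\[
a_\alpha(\vu_\lambda-\vu_0,\vu_\lambda-\vu_0)=-\lambda\int_\Gamma w_0\,\vu_0\cdot(\vu_\lambda-\vu_0).
\]
By the Cauchy-Schwarz inequality, the left side is at most $\lambda\int_\Gamma w_0|\vu_0|^2$. So $\vu_\lambda\to\vu_0$ in $\bm H^1$ as $\lambda\to0$, and hence uniformly on $\Gamma$.

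The field $\vu_0$ does not depend on $\Sigma$. As $\bm f$ varies, these fields are dense in $\bm V^2$, because an element which is $a_1$-orthogonal to all of them annihilates every $\bm f$. We may thus fix $\bm f$, a point $y_0\in\Gamma$ and a vector $\bm c$ with $\vu_0(y_0)\cdot\bm c=1$. We place $\Sigma$ close to $y_0$, and then fix $\lambda>0$ so small that $\vu:=\vu_\lambda$ satisfies $\vu\cdot\bm c\ge1/2$ on a neighbourhood of $\Sigma$ in $\Gamma$.

{\bf 3. Proof of (i).} Suppose that $\vu\in\bm W^{1,p}(\Omega)$. Then $\pi\in L^p(\Omega)$ by \eqref{pres}. For small $t$, test \eqref{weak} with
\[
\vp_t=\min\big\{1,(2-\dist(\cdot,\Sigma)/t)_+\big\}\,(I-\vn\otimes\vn)\bm c ,
\]
whose support does not meet that of $\bm f$. We obtain
\[
c\lambda\,t^{2-d-\sigma}\le\int_\Gamma\alpha\,\vu\cdot\vp_t\le C\|\nabla\vp_t\|_{p'}\le Ct^{2-d-(3-d)/p}.
\]
Since $\sigma p>3-d$, this fails as $t\to0$.

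{\bf 4. Proof of (ii).} The Lipschitz functions $\alpha_k=1+\lambda w_{1/k}$ increase to $\alpha$. By Remark \ref{mono}, the solutions with force $\bm f$ converge weakly in $\bm H^1$ to $\vu\notin\bm W^{1,p}$. Their $\bm W^{1,p}$ norms therefore tend to infinity. The solution operators $(\bm V^{p'})'\to\bm V^p$ and $(\bm V^p)'\to\bm V^{p'}$ are adjoint to each other, so the constants for $p'$ tend to infinity too.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 2.2]{AACG} uses a boundary H\"older estimate, for every exponent below $1$, with a constant independent of $\alpha$. This is the step which fails for the above $\alpha_k$: by \eqref{int}, a uniform estimate with exponent above $1-1/p$ would bound the solutions in $\bm W^{1,p}$. For constant coefficients $[\alpha]_q=1$, so Theorem \ref{A} confirms the uniformity in that case.
\end{remark}

\section{Limiting case}

\begin{theorem}[{\bf $\alpha$ tends to $\infty$}]\label{lim}
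Let $p\in(1,\infty)$ and $\vl\in(\bm W^{1,p'}_\tau)'$. Suppose that $\sup_k[\alpha_k]_{q(p)}<\infty$ and that $\alpha_k\to\infty$ in measure on $\Gamma$. Then the solutions $(\vu_k,\pi_k)$ of \eqref{S} converge strongly in $\bm W^{1,p}(\Omega)\times L^p_0(\Omega)$ to the solution $(\vu_\infty,\pi_\infty)$ of the Stokes problem with $\vu_\infty=\bm0$ on $\Gamma$.
\end{theorem}

\begin{proof}
For large $k$, \eqref{H} holds with a fixed $\alpha_*$. By \eqref{main} and the classical $\bm W^{1,p}$-estimate for the Dirichlet problem, it suffices to treat regular $\vl$. Then $\|\vu_k\|_{\bm H^1}$ and $\int_\Gamma\alpha_k|\vu_k|^2$ are bounded. Every weak limit in $\bm H^1$ therefore has zero trace, and equals $\vu_\infty$. With $\vw_k=\vu_k-\vu_\infty\rightharpoonup\bm0$, we have
\[
a_{\alpha_k}(\vw_k,\vw_k)=\langle\vl,\vw_k\rangle-2\int_\Omega\DT\vu_\infty:\DT\vw_k\longrightarrow0 .
\]
So $\vw_k\to\bm0$ in $\bm H^1$, which is enough if $p\le2$. If $p>2$, Lemma \ref{shen} gives \eqref{Gp} also for an exponent in $(p,s)$, uniformly in $k$. Interpolation then yields convergence in $\bm W^{1,p}$. Finally $\|\pi_k-\pi_\infty\|_p\le C\|\nabla\vw_k\|_p$, as in \eqref{pres}.
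\end{proof}

\section{Navier-Stokes equations}

For $p\ge3/2$ we have $W^{1,p}(\Omega)\hookrightarrow L^{2p}(\Omega)$. A solution in $\bm W^{1,p}$ of (NS) is a solution of \eqref{S} with $\mathbb F$ replaced by $\mathbb F-\vu\otimes\vu$.

\begin{theorem}[{\bf Existence, estimate and limit}]
Let $p\ge3/2$, $\alpha\in RH_{q(p)}$ and $N=\|\vl\|_{-1,p}<\infty$.\\
{\bf (i)} Problem {\rm(NS)} has a solution in $\bm W^{1,p}$.\\
{\bf (ii)} If $p\ge2$, every solution in $\bm H^1$ satisfies
\[
\|\vu\|_{\bm W^{1,p}(\Omega)}+\|\pi\|_{L^p(\Omega)}\le CN(1+N)^3,
\]
with $C$ as in Theorem \ref{A}.\\
{\bf (iii)} If $p\ge2$ and the $\alpha_k$ are as in Theorem \ref{lim}, any sequence of solutions has a subsequence which converges strongly in $\bm W^{1,p}(\Omega)\times L^p_0(\Omega)$ to a solution of the Navier-Stokes equations with no-slip condition.
\end{theorem}

\begin{proof}
{\bf (i)} For $p\le2$ we split the data, a device known for the Dirichlet problem (see \cite{Serre,Kim}). Write $\vl=\vl_1+\vl_2$, with $\vl_2$ regular and $\|\vl_1\|_{-1,p}\le\eta$. For small $\eta$, Theorem \ref{A} and the contraction principle give a solution $\vv$ of (NS) with data $\vl_1$ and $\|\vv\|_3\le C\|\vv\|_{\bm W^{1,p}}\le C\eta$. We then look for $\vw\in\bm V_\alpha$ such that
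\[
a_\alpha(\vw,\vp)=\langle\vl_2,\vp\rangle+\int_\Omega(\vw\otimes\vw+\vv\otimes\vw+\vw\otimes\vv):\nabla\vp\qquad\text{for all }\vp\in\bm V_\alpha .
\]
For $\vp=\vw$, the cubic term vanishes and the terms containing $\vv$ are at most $C\eta\|\vw\|_{\bm H^1}^2$. For small $\eta$, \eqref{coer} thus gives an a priori bound in $\bm V_\alpha$. Galerkin's method and the compact embedding into $\bm L^4(\Omega)$ produce $\vw$. Its pressure is obtained as in Proposition \ref{L2}, and $\vu=\vv+\vw$ solves (NS). For $p>2$, we take a solution in $\bm H^1$ and apply (ii).

{\bf (ii)} By Proposition \ref{L2} we may test with $\vu$, which gives $\|\vu\|_{\bm H^1}\le CN$. Hence $\|\vu\otimes\vu\|_3\le CN^2$, and Theorem \ref{A} bounds the solution in $\bm W^{1,\min\{p,3\}}$ by $C(N+N^2)$. If $p>3$, it follows that $\|\vu\otimes\vu\|_p\le C(N+N^2)^2$, and we apply Theorem \ref{A} once more.

{\bf (iii)} By (ii) and compactness, a subsequence converges in $\bm L^{2p}(\Omega)$ to some $\vu$, so $\vu_k\otimes\vu_k\to\vu\otimes\vu$ in $\mathbb L^p(\Omega)$. By \eqref{main}, $(\vu_k,\pi_k)$ differs by $o(1)$ in $\bm W^{1,p}\times L^p$ from the solution of \eqref{S} with friction $\alpha_k$ and the fixed tensor $\mathbb F-\vu\otimes\vu$. Theorem \ref{lim} completes the proof.
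\end{proof}

\end{document}
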